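\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}{\operatorname{size}}

\title{\bf The Computational Cost of Mather Sets and Critical Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the work needed to compute the Mather set and the critical value of a Tonelli Hamiltonian on $\T^d$. For every $d\ge3$, and already for mechanical Hamiltonians with a trigonometric polynomial potential, locating the Mather set at a fixed resolution is PSPACE-hard and computing the critical value is PSPACE-complete. For these Hamiltonians, a multilevel scheme computes the critical value to accuracy $\eps$ at cost $\eps^{-(d-1)/2-\delta}$, for any $\delta>0$, while cost $\eps^{-(d-2)/2+\delta}$ is impossible under the strong exponential time hypothesis. The obstruction for the Mather set disappears under small random perturbations. For every Tonelli Hamiltonian and almost every added potential, the fully discrete Mather sets of Camilli and Mendico converge to the whole Mather set in the Hausdorff distance, at an algebraic rate.

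\vspace{0.25cm}
\noindent\textbf{Key words:} Aubry--Mather and weak KAM theory; Mather set; effective Hamiltonian; multilevel schemes; computational complexity; Hausdorff convergence.
\\
\noindent\textbf{2020 AMS:} 37J51; 35F21; 49L25; 65Y20; 68Q17.
\end{abstract}

\section{Introduction}

For a Tonelli Hamiltonian $H$, there is exactly one constant $\alpha(H)$ for which
\[
H(x,Du)=\alpha(H)\qquad\text{in }\T^d
\]
has a viscosity solution. This critical value is the effective Hamiltonian of homogenization theory, and $-\alpha(H)$ is the least average action of an invariant measure. The minimizing measures are carried by the Mather set $\widetilde{\mathcal M}_L$; see \cite{Mather,Fathi,Sorrentino}. Neither object has an explicit formula in general, and we ask what it costs to compute them.

Approximations of the critical value are analyzed in \cite{BFZ,CCG,GO,Rorro}. The general error bounds that we know for these grid methods are at best of first order, so that accuracy $\eps$ calls for at least $\eps^{-d}$ unknowns. Less is known about the minimizing sets. Time discretizations are treated in \cite{CMsemi}, and Tran and Yu \cite{TY} recover the Aubry set by an iterated limit when $d\le3$. Computability in the related setting of ergodic optimization is studied in \cite{GH}.

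Our starting point is the fully discrete scheme of Camilli and Mendico \cite{CM}. With time step $\tau$ and mesh size $h$, it gives the critical value up to $O(\tau+h/\tau)$, hence accuracy $\eps$ on a graph with $\eps^{-2d}$ vertices. Its Mather sets $\widetilde{\mathcal M}_{h,\tau}$ converge if the Mather measure is unique and the Ma\~n\'e and Mather sets coincide. For general systems, \cite{CM} recovers the Mather set at a fixed resolution by means of a mass threshold. Both the threshold and the required mesh depend on an unknown Mather measure, and no rate is given.

We first show that, in the worst case, the problem is intractable for any method. Let $d\ge3$ and
\[
H_V(x,p)=\tfrac12|p+e_d|^2+V(x),\qquad \|V\|_\infty\le\tfrac18,
\]
where $V$ is a trigonometric polynomial given by the full list of its coefficients. It is PSPACE-hard to find even one point within distance $1/10$ of the projected Mather, Aubry or Ma\~n\'e set (Theorem~\ref{thm:sets}). Computing a prescribed number of digits of $\alpha(H_V)$ is PSPACE-complete (Theorem~\ref{thm:value}).

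We next estimate the dependence on the accuracy. Let $\gamma_d$ be the infimum of the exponents $\gamma$ such that $\alpha(H_V)$ can be computed within $\eps$ in expected time $\size(V)^{O(1)}\eps^{-\gamma}$. We prove
\begin{equation}\label{eq:main}
\frac{d-2}{2}\le\gamma_d\le\frac{d-1}{2}.
\end{equation}
The lower bound assumes the strong exponential time hypothesis \cite{IP}. It shows that no amount of smoothness removes the curse of dimensionality, and it excludes methods of arbitrarily high order. The upper bound is unconditional. It holds for all sufficiently smooth Tonelli Hamiltonians having a Mather orbit with speed bounded from below, and without that condition the exponent is at most $d/2$ (Theorem~\ref{thm:algorithm}). We do not close the gap of $1/2$ in \eqref{eq:main}.

Finally, we prove that the hard instances for the Mather set are exceptional. Add to any Tonelli Hamiltonian a Gaussian potential, of any prescribed finite smoothness and arbitrarily small amplitude. Then, almost surely,
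\[
d_{\mathcal H}\bigl(\widetilde{\mathcal M}_{h,\tau},\widetilde{\mathcal M}_L\bigr)\le C\tau^{\vartheta}
\qquad\text{for small }\tau\text{ and }h\le\tau^2,
\]
where $d_{\mathcal H}$ is the Hausdorff distance and $\vartheta>0$ is explicit (Theorem~\ref{thm:rate}). No threshold and no hyperbolicity are needed. The projected Mather set of the perturbed system can be computed in polynomial time with high probability (Corollary~\ref{cor:smoothed}), in the sense of smoothed analysis \cite{ST}. The closest earlier results concern Baire generic potentials, for which the Mather measure is unique \cite{Mane96} and its support is the Ma\~n\'e set \cite{CP}. Du, Su and Thieullen \cite{DST} have recently shown that the Aubry set is a hyperbolic periodic orbit or equilibrium for a $C^2$ open and dense set of potentials. These results give neither a set of full measure nor a bound on the mesh that a given resolution requires.

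The proofs borrow several ideas. The hard instances are built from Ma\~n\'e's Lagrangian of a vector field \cite{Mane92} and Moore's coding of stacks by affine maps \cite{Moore}. Related constructions are the hardness of polyhedral shortest paths \cite{CR} and Tao's universal potential wells \cite{Tao}. The principle that noise limits the memory of a system appears in \cite{BSR}. Here the kinetic energy is flat, the dimension may be three, and all curves of small action must be controlled. The upper bound lets a coarse dual solution select the edges of a finer graph, as multiscale methods for optimal transport do with coarse solutions \cite{Schmitzer}. Its analysis rests on a discrete relative of the $L^2$ estimates of Evans and Gomes \cite{EG}. The almost sure result quantifies the convexity argument behind generic and prevalent uniqueness \cite{Mane96,Morris}.

Section~2 fixes the setting. Section~3 presents the multilevel scheme. Section~4 turns stack programs into potentials, and Section~5 deduces the lower bounds. Section~6 treats random potentials. Two technical constructions are left to the appendix.

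\section{Preliminaries}

The dimension $d\ge2$ is fixed, and $\T_N^d:=\R^d/N\Z^d$ for an integer $N\ge1$, with $\T^d=\T^d_1$. A Tonelli Hamiltonian on $\T^d_N\times\R^d$ is of class $C^2$, superlinear in $p$, and satisfies $D^2_{pp}H>0$. Its Lagrangian is denoted by $L$. We use the following facts from \cite{Fathi,Sorrentino}.

A probability measure $\mu$ with $\int|v|\,d\mu<\infty$ is closed if $\int D\phi(x)\cdot v\,d\mu=0$ for all $\phi\in C^1$. One has
\begin{equation}\label{eq:closed}
-\alpha(H)=\min_{\mu\text{ closed}}\int L\,d\mu .
\end{equation}
In particular, every closed curve has nonnegative \emph{critical action} $\int(L+\alpha)\,dt$, and $\alpha(H+U)$ is convex and $1$-Lipschitz in $U\in C^0(\T^d_N)$. The minimizers in \eqref{eq:closed}, called Mather measures, are invariant under the Euler--Lagrange flow. The closure of the union of their supports is $\widetilde{\mathcal M}_L$. Every critical solution $u$ is Lipschitz and satisfies
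\[
u(\gamma(b))-u(\gamma(a))\le\int_a^b\bigl(L(\gamma,\dot\gamma)+\alpha\bigr)\,dt
\]
along every absolutely continuous curve. The curves $\gamma:\R\to\T^d_N$ that give equality for some $u$ and all $a<b$ are called calibrated. They are orbits of energy $\alpha$ and form the Ma\~n\'e set $\widetilde{\mathcal N}_L$. The Aubry set lies between $\widetilde{\mathcal M}_L$ and $\widetilde{\mathcal N}_L$. We drop the tilde for projections to the torus.

\begin{definition}\label{def:bounded}
A family of Tonelli Hamiltonians, each on some $\T_N^d$, is \emph{$C^k$-bounded} if its members are uniformly superlinear and, for every $R$, their derivatives of orders $0,\dots,k$ and the matrices $(D^2_{pp}H)^{-1}$ are uniformly bounded on $\{|p|\le R\}$.
\end{definition}

An algorithm for such a family may depend on these bounds. It has access to a routine that returns $b$ binary digits of $H$ at a dyadic point, in time polynomial in $b$ and in the length of the argument. Time is counted in bit operations on a random access machine.

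\begin{definition}
A \emph{standard potential} is a real trigonometric polynomial $V$ on $\T^d$ with rational coefficients and $\|V\|_\infty\le1/8$. If its degree in each variable is at most $D\ge1$, it is given by the list of all $(2D+1)^d$ coefficients, whose length is $\size(V)$. We put $H_V=\frac12|p+e_d|^2+V$.
\end{definition}

Since $|\alpha(H_V)-\frac12|\le\frac18$, calibrated curves of $H_V$ satisfy $|\dot\gamma|^2=2(\alpha-V)\ge\frac12$. We use two rescalings. First, $H_V(x/N,p)$ on $\T^d_N$ has the same critical value and velocities as $H_V$. For $N=D$, these Hamiltonians form a $C^k$-bounded family for every $k$, by Bernstein's inequality. Second,
\begin{equation}\label{eq:scale}
\lambda^2H_V(x,p/\lambda)=\tfrac12|p+\lambda e_d|^2+\lambda^2V(x)
\end{equation}
has critical value $\lambda^2\alpha(H_V)$ and the same projected Mather set. For $\lambda=1/D$, these form a $C^2$-bounded family on $\T^d$.

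The scheme of \cite{CM} is a graph on the grid $\mathcal G_h=h\Z^d/\Z^d$, where $1/h\in\mathbb N$. Its edges are the pairs $(x,v)$ with $x,x+\tau v\in\mathcal G_h$, and the cost of $(x,v)$ is $L(x,v)$. The least mean cost of a cycle is $\bar L(h,\tau)$. The fully discrete Mather set $\widetilde{\mathcal M}_{h,\tau}$ consists of the edges of the optimal cycles. This agrees with the definition by holonomic measures, since the minimizing ones have finite support and decompose into cycles.

\begin{proposition}[{\cite[Prop.~3.2, Thm.~3.3, Rem.~4.5 and proof of Lemma~A.1]{CM}}]\label{prop:CM}
There is $C$ with the following property. If $\tau\le1/C$ and $h\le\tau^2$, then $|\bar L(h,\tau)+\alpha(H)|\le C\tau$, and there is a $C$-Lipschitz function $u_{h,\tau}$ on $\mathcal G_h$ such that every optimal cycle $(x_k,v_k)$ satisfies
\begin{gather*}
\tau L(x_k,v_k)-\tau\bar L(h,\tau)=u_{h,\tau}(x_{k+1})-u_{h,\tau}(x_k),\\
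|v_k|\le C,\qquad |v_{k+1}-v_k|\le C\tau .
\end{gather*}
\end{proposition}

The proofs in \cite{CM} use only the bounds of Definition~\ref{def:bounded} with $k=2$. Thus $C$ is uniform on $C^2$-bounded families on $\T^d$.

\section{A Multilevel Scheme for the Critical Value}

\begin{theorem}\label{thm:algorithm}
For every $\delta>0$ there is $k$ such that, for every $C^k$-bounded family, a randomized algorithm always returns $\alpha(H)$ within $\eps\in(0,1)$, in expected time at most
\begin{itemize}
\item[(i)] $CN^{d+1}\eps^{-(d-1)/2-\delta}$, if each member has an orbit in its Mather set whose speed stays above a positive constant common to the family;
\item[(ii)] $CN^{d+2}\eps^{-d/2-\delta}$ in general.
\end{itemize}
In particular, for standard potentials, $\alpha(H_V)$ can be computed in expected time $\size(V)^{O(1)}\eps^{-(d-1)/2-\delta}$.
\end{theorem}

Moving the junction points of a broken orbit by $\rho$ changes its critical action by $O(\rho^2)$. A grid of mesh $\sqrt\eps$ near a hypersurface therefore has enough vertices. The difficulty is to keep only a few edges at each vertex.

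In this section $|\cdot|$ is the maximum norm, and we assume the hypothesis of (i) until the last proof.

\subsection{Arcs and edges}

Fix an orbit $(\gamma(t),p(t))$, lifted to $\R^d$ and calibrated by a critical solution $u$, with $|\dot\gamma|\ge4v_0>0$ and $|p|\le R$. The constants $v_0,R$ depend only on the family, and the orbit itself is used only in the analysis. By conservation of energy, orbits starting in $\{|p|\le R+1\}$ have uniformly bounded momenta. Choose a power of two $\tau\le1/3$ such that their velocities vary by at most $v_0$ in time $3\tau$. Choose a power of two $\lambda\le\min\{1,v_0\tau\}$, and set
\[
\Sigma:=\{x:\ x_l\in\lambda\Z\text{ for some }l\}.
\]
If $|\dot\gamma_l(t)|\ge4v_0$, then $\gamma_l$ takes a value in $\lambda\Z$ during $[t+\tau,t+2\tau]$. Repeating this choice gives times $t_0<t_1<\cdots$ with
\[
X_i:=\gamma(t_i)\in\Sigma,\qquad p_i:=p(t_i),\qquad \tau_i:=t_{i+1}-t_i\in[\tau,2\tau].
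\]

An \emph{arc} $\omega=(x,p,t)$, with $|p|\le R+1$ and $t\in[\tau/2,3\tau]$, is the orbit of duration $t$ starting at $(x,p)$. Let $y(\omega)$, $q(\omega)$ and $A(\omega)$ be its final position, final momentum and action. For $k\ge3$ these functions have bounded first and second derivatives, and the first variation formula reads
\begin{equation}\label{eq:variation}
dA=q\cdot dy-p\cdot dx-H\,dt .
\end{equation}
Below, $h$ is a small power of two, the working precision. We omit powers of $\log N$ from running times until the end.

\begin{lemma}\label{lem:shoot}
If $k$ is large enough, there are $C_1\ge1$ and $m_0>0$ such that the following can be computed in time $O(h^{-\delta})$, from dyadic data with $O(\log(1/h))$ fractional digits:
\begin{itemize}
\item[(a)] $y(\omega)$, $q(\omega)$ and $A(\omega)$, within $h^3$;
\item[(b)] a list $\mathcal T(x,p)$ of at most $C_1$ dyadic times in $[\tau/2,3\tau]$ such that, whenever $h\le m\le m_0$ and $|x-X_i|,|p-p_i|\le m$, some $t\in\mathcal T(x,p)$ has $|t-\tau_i|\le C_1m$.
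\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply an explicit Runge--Kutta method of order $r\ge6/\delta$ to Hamilton's equations and to $\dot A=p\cdot D_pH-H$. With $k=r+2$, it needs $O(h^{-3/r})$ steps. The gradient of $H$ is obtained by difference quotients, and $O(\log(1/h))$ digits suffice throughout.

For (b), consider each index $l$, each of the boundedly many $\xi\in\lambda\Z$ within reach of $x_l$, and each of the two directions of monotonicity. Perform $\log_2(1/h)$ bisection steps for the equation $y_l(x,p,t)=\xi$ on $[\tau/2,3\tau]$, and record the result. Suppose that $l$, $\xi$ and the direction are those that define $t_{i+1}$. For small $m_0$, the function $y_l(x,p,\cdot)$ is monotone with slope at least $2v_0$ in absolute value, and $|y_l(x,p,\tau_i)-\xi|\le Cm$. Each bisection step at a time $t$ with $|t-\tau_i|\ge C'm$ therefore moves towards $\tau_i$, which gives the claim.
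\end{proof}

For an arc $\omega$ and points $z,z'$ with $|z-x|\le1$ and $|z'-y|\le1$, put
\[
c(\omega;z,z'):=A+q\cdot(z'-y)-p\cdot(z-x)+C_0\bigl(|z-x|^2+|z'-y|^2\bigr).
\]
Adding an affine function of time to the arc gives a curve from $z$ to $z'$. By Taylor's formula and the Euler--Lagrange equation, we can fix $C_0$ so that the action of this curve is at most $c$. The corresponding \emph{edge} joins $z$ to $z'$ in $\T^d_N$. It has duration $t$ and a computed dyadic cost $\hat c\in[c,c+h^2]$. Consequently,
\begin{equation}\label{eq:cycles}
\sum(\hat c+\alpha t)\ge0\qquad\text{along every cycle of edges.}
\end{equation}

By calibration and \eqref{eq:variation}, the function $A+\alpha t+q\cdot(z'-y)-p\cdot(z-x)$ has value $u(X_{i+1})-u(X_i)$ and differential $p_{i+1}\cdot dz'-p_i\cdot dz$ at $\omega=(X_i,p_i,\tau_i)$, $z=X_i$, $z'=X_{i+1}$. Hence there is $C_2$ such that, if $m\ge h$ and $|\omega-(X_i,p_i,\tau_i)|\le C_1m$,
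\begin{equation}\label{eq:expansion}
\begin{aligned}
\hat c+\alpha t\le{}& u(X_{i+1})-u(X_i)+p_{i+1}\cdot(z'-X_{i+1})-p_i\cdot(z-X_i)\\
&+C_2\bigl(m^2+|z-X_i|^2+|z'-X_{i+1}|^2\bigr).
\end{aligned}
\end{equation}

\subsection{The scheme}

We use the theorem of Bernstein, Nanongkai and Wulff-Nilsen \cite{BNW}: for a directed graph with $E$ edges and $b$-bit integer weights, a Las Vegas algorithm finds either a negative cycle or the distances from a source, in expected time $E\,(b\log E)^{O(1)}$. Given a finite set of our edges, add a source joined to all vertices, and bisect on $a$ using the weights $\hat c+at$. By \eqref{eq:cycles}, a negative cycle occurs only if $a<\alpha$. After $O(\log(1/h))$ steps we obtain a number $a$ and a function $\phi$ on the vertices such that
\begin{equation}\label{eq:dual}
a\le\alpha+h^2,\qquad \phi(z')-\phi(z)\le\hat c+at\quad\text{on every edge.}
\end{equation}

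Let $K:=1+2C_2$. Fix powers of two $\rho_0\le\min\{\lambda,m_0,1/8\}$ and $\eta\le1/2$, where $\eta$ is small in terms of the constants above. Put $\rho_j=2^{-j}\rho_0$ and $h=\eta\rho_J$, where $J$ is the last stage. A \emph{scale} is one of the numbers $\rho_j$. A \emph{$\sigma$-cell} is a cube $z+[0,\sigma)^d$, $z\in\sigma\Z^d$, that meets $\Sigma$. There are $O(N^d\sigma^{1-d})$ such cells in $\T^d_N$.

Each cell carries a list of candidate momenta. Initially the $\rho_0$-cells carry all $\pi\in\rho_0\Z^d$ with $|\pi|\le R+1$, and the other lists are empty. Stage $j=0,\dots,J$ has three operations.
\begin{enumerate}
\item For every scale $\sigma\ge\rho_j$, every $\sigma$-cell and every $\pi$ in its list, take all arcs $\omega=(x,p,t)$ with $x$ in the cell,
\[
x,p\in\eta\sigma\Z^d,\qquad |p-\pi|\le(K+1)\sigma,\qquad t\in\mathcal T(x,p).
\]
For each arc, create the edges with $z,z'\in\frac12\eta\sigma\Z^d$ such that $z$ is within $4\sigma$ of $x$ and $z'$ is within $4\sigma$ of the computed value of $y(\omega)$.
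\item Compute $a=a_j$ and $\phi$ satisfying \eqref{eq:dual} on this graph.
\item For every scale $\sigma\ge\rho_{j+1}$ and every cell $z+[0,\sigma)^d$ whose corners are vertices of the graph, append to its list the vector with components $(\phi(z+\sigma e_l)-\phi(z))/\sigma$.
\end{enumerate}
The output is $a_J$.

The candidates need not be accurate at every point of the orbit. We show that they are accurate in mean square. For a sequence $(b_i)_{i\ge0}$, write $\langle b_i\rangle:=\limsup_{I\to\infty}I^{-1}\sum_{i<I}b_i$. Consider the following property of the lists at the start of stage $j$.

\medskip
\noindent$(\mathrm P_j)$ \emph{There are scales $\sigma_i\ge\rho_j$, with $\frac12\le\sigma_{i+1}/\sigma_i\le2$ and $\langle\sigma_i^2\rangle\le2\rho_j^2$, such that, for every $i$ and every scale $\sigma\ge\sigma_i$, the $\sigma$-cell containing $X_i$ carries a candidate $\pi$ with $|\pi-p_i|\le K\sigma$.}

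\medskip
\noindent Property $(\mathrm P_0)$ holds with $\sigma_i=\rho_0$.

\begin{proposition}\label{prop:induction}
If $\eta$ is small enough, then $(\mathrm P_j)$ implies $|a_j-\alpha|\le C\rho_j^2$ and $(\mathrm P_{j+1})$.
\end{proposition}

\begin{proof}
Put $m_i=\eta\sigma_i\ge h$ and $Z_i=\{z\in m_i\Z^d:|z-X_i|\le\sigma_i\}$.

\emph{Step 1: edges along the orbit.} Round $X_i$ and $p_i$ down to $m_i\Z^d$, and choose a time by Lemma~\ref{lem:shoot}(b). This gives an arc $\omega_i$, of duration $t_i'$, within $C_1m_i$ of $(X_i,p_i,\tau_i)$. By $(\mathrm P_j)$, it is among the arcs used at scale $\sigma_i$. Its computed endpoint is within $Cm_i\le\sigma_i$ of $X_{i+1}$, for small $\eta$. Since $m_{i+1}\ge m_i/2$ and $\sigma_{i+1}\le2\sigma_i$, the arc $\omega_i$ creates an edge from every point of $Z_i$ to every point of $Z_{i+1}$.

\emph{Step 2: a telescoping sum.} Define
\begin{gather*}
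f_i(z):=\phi(z)-u(X_i)-p_i\cdot(z-X_i),\\
F_i^+:=\max_{z\in Z_i}\bigl(f_i(z)-C_2|z-X_i|^2\bigr),\qquad
F_i^-:=\min_{z\in Z_i}\bigl(f_i(z)+C_2|z-X_i|^2\bigr).
\end{gather*}
The sequences $F_i^\pm$ are bounded, because $\phi$ and $u$ are periodic. Step~1, \eqref{eq:expansion} and \eqref{eq:dual} give
\[
F_{i+1}^+-F_i^-\le C_2m_i^2-(\alpha-a)t_i' .
\]
Since $Z_i$ contains a point within $m_i$ of $X_i$, the number $g_i:=F_i^+-F_i^-+2C_2m_i^2$ is nonnegative. Summing, and using $t_i'\le1$ and $h\le m_i$, we obtain
\[
\sum_{i<I}\bigl(g_i+(\alpha-a+h^2)t_i'\bigr)\le C_3\sum_{i<I}m_i^2+O(1),\qquad C_3:=3C_2+1,
\]
as $I\to\infty$. Both terms on the left are nonnegative, and $t_i'\ge\tau/2$. Hence $|a-\alpha|\le C\rho_j^2$ and
\begin{equation}\label{eq:defect}
\langle g_i\rangle\le C_3\langle m_i^2\rangle,\qquad \langle m_i^2\rangle\le8\eta^2\rho_{j+1}^2 .
\end{equation}

\emph{Step 3: the new candidates.} Let $s_i$ be the minimum of $\sigma_i$ and the least power of two that is at least $\max\{m_i,\sqrt{g_i},\rho_{j+1}\}$. Let $\sigma$ be a scale with $s_i\le\sigma<\sigma_i$. The corners of the $\sigma$-cell containing $X_i$ belong to $Z_i$, and any two of them satisfy
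\[
f_i(z)-f_i(\tilde z)\le F_i^+-F_i^-+2C_2\sigma^2\le K\sigma^2 .
\]
The vector appended to this cell is therefore within $K\sigma$ of $p_i$. At scales $\sigma\ge\sigma_i$ the old candidates remain. Thus an accurate candidate is present at every scale $\sigma\ge s_i$.

\emph{Step 4: the new scales.} We have $s_i^2\le m_i^2+4g_i+\rho_{j+1}^2$. By \eqref{eq:defect}, $\langle s_i^2\rangle\le\frac65\rho_{j+1}^2$ as soon as $40(1+4C_3)\eta^2\le1$. Set
\[
\sigma_i':=\max_{l\ge0}2^{-|i-l|}s_l .
\]
These are scales, with $\sigma_i'\ge s_i\ge\rho_{j+1}$ and consecutive ratios in $[\frac12,2]$. The $s_l$ are bounded and $\sum_{l\in\Z}4^{-|l|}=\frac53$, so $\langle(\sigma_i')^2\rangle\le\frac53\langle s_i^2\rangle\le2\rho_{j+1}^2$. This proves $(\mathrm P_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
For (i), choose $J$ with $\rho_J\asymp\sqrt\eps$, so that $|a_J-\alpha|\le\eps$ by Proposition~\ref{prop:induction}. Every list has $O(J+1)$ entries, and every entry creates a bounded number of edges. Each graph therefore has $O((J+1)N^d\rho_J^{1-d})$ edges. Lemma~\ref{lem:shoot} and \cite{BNW} give the stated time, with the extra factor $N$ absorbing the powers of $\log N$.

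For (ii), apply (i) on $\T_N^{d+1}$ to the Lagrangian $L(x,v)+\frac12(v_{d+1}-1)^2$. It has the same critical value, and $v_{d+1}=1$ on its Mather set. The last assertion is (i) applied to $H_V(x/D,p)$.
\end{proof}

\section{Stack Programs and Mechanical Hamiltonians}

In this section and the next, $d\ge3$ and $n:=d-1$. We store $n$ stacks in the first $n$ coordinates and run a program along the last one.

\subsection{Programs and their affine coding}

Fix an integer $B\ge2$, and consider $n$ infinite stacks of digits in $\{0,\dots,B-1\}$. Words are written with the top digit first.

\begin{definition}
A \emph{gate} pops a prescribed number of digits from each stack, obtaining a tuple of words $w=(w_1,\dots,w_n)$. If $w$ is not in a prescribed set of \emph{allowed} tuples, the gate blocks. Otherwise it pushes a tuple $w'$ of words of prescribed lengths, where $w\mapsto w'$ is injective.

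A \emph{program} is a finite list of gates, repeated cyclically. One pass through the list is a \emph{round}. The program \emph{survives} $R$ rounds, or \emph{runs forever}, if it does so without blocking for some initial content of the stacks. It has \emph{depth} at most $M$ if, between any two gates, each stack holds at most $M$ digits that were pushed earlier and are due to be popped later.
\end{definition}

The depth depends only on the prescribed lengths. Put
\[
Q:=4B,\qquad I(\rho):=[-\rho,1+\rho],\qquad g_a(x):=\frac{x+4a+1}{Q},
\]
and $g_{a_1\dots a_r}:=g_{a_1}\circ\dots\circ g_{a_r}$. The intervals $g_a(I(1))$ are disjoint subsets of $I(0)$. Hence $g_k(I(1))$ meets $g_w(I(1))$ only if one of the words $k,w$ is a prefix of the other. If $k$ is a prefix of $w$ and $0\le\rho\le1$, then $g_w(I(\rho))\subset g_k(I(\rho))$.

For a tuple $w$ let $P_w(\rho):=\prod_l g_{w_l}(I(\rho))$. A gate defines a map $F$ on the disjoint boxes $P_w(1)$, $w$ allowed, by
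\[
F(x)_l:=g_{w_l'}\circ g_{w_l}^{-1}(x_l).
\]
The images $P_{w'}(1)$ are also disjoint. The next lemma shows that an approximate orbit of these maps still describes a correct computation.

\begin{lemma}\label{lem:decode}
Let $F_0,F_1,\dots$ be the maps of the successive gates of a program of depth at most $M$. Suppose that, for $0\le j<J$,
\[
x^j\in P_{w^j}(1/2),\qquad |x^{j+1}-F_j(x^j)|_\infty\le\Delta,
\]
where $w^j$ is allowed for gate $j$ and $J\Delta Q^M\le1/2$. Then, for some initial content, none of the first $J$ gates blocks.
\end{lemma}

\begin{proof}
Run the program formally, letting gate $j$ push $(w^j)'$. Fix a stack $l$. Just before gate $j$, the digits that were pushed earlier and are due to be popped later form a word $k_j$ at the top of the stack, of length at most $M$. We claim that
\[
x_l^j\in g_{k_j}(I(\rho_j)),\qquad \rho_j:=\tfrac12+j\Delta Q^M\le1 .
\]
This holds for $j=0$, since $k_0$ is empty. Suppose it holds for $j$, and write $w=w_l^j$ and $w'=(w^j)'_l$. Since also $x^j_l\in g_w(I(1/2))$, one of $w,k_j$ is a prefix of the other. Let $k'$ be what remains of $k_j$ after the pops, possibly the empty word. Then $g_w^{-1}(x_l^j)\in g_{k'}(I(\rho_j))$. As $k_{j+1}$ is a prefix of $w'k'$,
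\[
F_j(x^j)_l\in g_{w'k'}(I(\rho_j))\subset g_{k_{j+1}}(I(\rho_j)).
\]
An error $\Delta$ increases $\rho_j$ by at most $\Delta Q^M$, which proves the claim.

The prefix property shows that every pushed digit is later read with the value it was given. Assign to each popped initial digit the value read for it. With this initial content, gate $j$ pops exactly $w^j$.
\end{proof}

\subsection{The Lagrangian of a program}

Call a function \emph{admissible} if, on each compact set, $|\partial^\beta f|\le C^{|\beta|+1}(\beta!)^2$ and its values can be computed within $2^{-b}$ in time polynomial in $b$. Appendix~\ref{app} records the properties of this class that we need, including the existence of cutoff functions.

To obtain a mechanical Hamiltonian, the program must be executed by a gradient field. Let $\kappa\ge0$ be admissible, supported in $[\frac14,\frac34]$, with integral one. Let $\theta_r(s)$ be the flow of $\dot s=\kappa(s)$, so that $\partial_r\theta_r(s)=\kappa(s)\,\theta_r'(s)$. For a smooth $f$ on $\R^n$, the function $\psi(x,s):=\theta_{f(x)}(s)-s$ then satisfies
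\begin{equation}\label{eq:suspension}
e_d+\nabla\psi(x,s)=\theta'_{f(x)}(s)\,\bigl(\kappa(s)\nabla f(x),\,1\bigr).
\end{equation}
Thus the orbits of $e_d+\nabla\psi$ carry $\{s=0\}$ to $\{s=1\}$ exactly by the time-one map of $\nabla f$.

Fix a finite set of gates, containing the trivial gate that pops and pushes nothing. Constants may depend on this set, but not on the program. By Lemma~\ref{lem:boxes}, the map $F$ of each gate is a composition of time-one maps of fields $\nabla f$, with $f$ admissible and supported in $(-3,3)^n$. Replacing each $f$ by many copies of a small multiple of it, we may assume $|\nabla\psi|\le1/100$.

Let $W_0:=10^{-3}$. Choose admissible functions $W_*$ and, for each gate $G$, $W_G$, with values in $[0,W_0]$, such that
\begin{align*}
W_*&=0\ \text{ on }[-3,3]^n, & W_*&=W_0\ \text{ outside }(-4,4)^n,\\
W_G&=0\ \text{ on }\textstyle\bigcup_wP_w(0), & W_G&=W_0\ \text{ outside }\textstyle\bigcup_wP_w(1/4).
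\end{align*}
The unions are over the allowed tuples. Let $\chi:\R\to[0,1]$ be admissible, supported in $[\frac14,\frac34]$ and equal to $1$ on $[\frac13,\frac23]$. We represent $G$ by a sequence of slabs $\R^n\times[0,1]$:
\begin{itemize}
\item first a test slab, with $\psi=0$ and $W=(1-\chi(s))W_*(x)+\chi(s)W_G(x)$;
\item then one slab for each function $f$ of the gate, with $\psi$ as in \eqref{eq:suspension} and $W=W_*(x)$.
\end{itemize}

Given a program, stack the slabs of one round in order, and let $N$ be their number. By adding trivial gates we make $N$ larger than a constant depending only on $d$. Near the faces of the slabs, $\psi=0$ and $W=W_*$. For $|x|_\infty\ge4$, $\psi=0$ and $W=W_0$. Hence $\psi$ and $W$ are smooth functions of $z=(x,s)\in\T_N^d$. Set
\[
X:=e_d+\nabla\psi,\qquad \ell(z,v):=\tfrac12|v-X(z)|^2+W(z),\qquad \widetilde V:=\tfrac12-\tfrac12|X|^2-W .
\]
Then $\|\widetilde V\|_\infty\le1/16$, and the Lagrangian of $\frac12|p+e_d|^2+\widetilde V$ is
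\begin{equation}\label{eq:mane}
\tfrac12|v|^2-e_d\cdot v-\widetilde V=\ell+\nabla\psi\cdot v-\tfrac12 .
\end{equation}

\begin{proposition}\label{prop:gap}
Let the program have depth at most $M$, and let $R\ge1$. Put
\[
T:=2(R+2)N,\qquad \eps_0:=c\,Q^{-2M}T^{-4},
\]
where $c>0$ is a small rational constant.
\begin{itemize}
\item[(i)] If the program runs forever, then $W=0$ along some forward orbit of $X$.
\item[(ii)] If it does not survive $R$ rounds, then $\int\ell\,dt\ge\eps_0T$ along every absolutely continuous curve of duration $T$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), encode a stack $a_1a_2\dots$ by $\lim_rg_{a_1\dots a_r}(0)\in I(0)$. The code $x$ of the $n$ stacks lies in $P_w(0)$, where $w$ is the tuple about to be popped, and $F(x)$ encodes the new content. The orbit starting from the code of a content that never blocks stays in $|x|_\infty\le3$, and it crosses each test slab where $W_G=0$.

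For (ii), suppose that $\int\ell(\gamma,\dot\gamma)\,dt<\eps_0T$. By the Cauchy--Schwarz inequality,
\[
\int|\dot\gamma-X(\gamma)|\,dt\le\Delta_0:=\sqrt{2c}\,Q^{-M}T^{-1}.
\]
Since $X_d\ge0.99$, the lifted coordinate $s$ increases by more than $(R+1)N$. The curve therefore crosses the slabs of $R$ complete rounds. Let $t_0<\dots<t_J$, with $J\le T$, be the first times at which it reaches the successive boundaries between the gates of these rounds. Let $x^j\in[-N/2,N/2)^n$ be its position at time $t_j$.

Each gate has boundedly many slabs, so $t_{j+1}-t_j\le C$. By Gronwall's inequality, $\gamma$ stays within $C\Delta_0$ of the $X$-orbit of $\gamma(t_j)$ during $[t_j,t_{j+1}]$. Suppose that $x^j$ lies in no allowed box $P_w(1/2)$. For small $c$, we then have $W(\gamma)=W_0$ during $[t_j+\frac25,t_j+\frac35]$, which costs $W_0/5>\eps_0T$. So $x^j$ lies in such a box. As $X$ is uniformly transverse to the slab faces, it follows that $|x^{j+1}-F_j(x^j)|_\infty\le C\Delta_0$. For small $c$, Lemma~\ref{lem:decode} shows that the program survives $R$ rounds, a contradiction.
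\end{proof}

\begin{corollary}\label{cor:gap}
Given the program, $M$ and $R$, one can compute, in time polynomial in $N$ and $\log(1/\eps_0)$, a standard potential $V$ such that
\begin{align*}
\alpha(H_V)&\ge\tfrac12-\tfrac1{16}\eps_0&&\text{if the program runs forever,}\\
\alpha(H_V)&\le\tfrac12-\tfrac{15}{16}\eps_0&&\text{if it does not survive $R$ rounds.}
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{eq:closed} and \eqref{eq:mane}, the critical value for $\widetilde V$ is $\frac12-\min\int\ell\,d\mu$, the minimum being over closed measures. In case (i), limits of time averages along the orbit show that this minimum is $0$. In case (ii) it is at least $\eps_0$, because a minimizing measure is invariant. Lemma~\ref{lem:fourier} provides $V$ with $|V(z/N)-\widetilde V(z)|\le\eps_0/16$.
\end{proof}

\section{Lower Bounds}

We use the \emph{strong exponential time hypothesis} (SETH) in its randomized form: for every $\gamma<1$ there is $k$ such that no bounded-error algorithm decides the satisfiability of $k$-CNF formulas in $m$ variables in time $O(2^{\gamma m})$; see \cite{IP}.

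Both reductions below test clauses in the same way. Boolean variables are stored in the digits of stacks $1,\dots,n-1$, and stack $n$ is a work space. One gate moves the top digit of stack $l$ to stack $n$. A second gate pops $a$ from stack $l$ and $a'$ from stack $n$, and pushes the word $aa'$ on stack $l$. Applying the first $i-1$ times and then the second $i-1$ times brings the $i$th digit of stack $l$ to the top, and preserves the order of the others.

To test a clause with at most $k$ variables, do this for each digit that it involves. These digits are then among the top $k$ of their stacks. Apply a gate that pops the top $k$ digits of each data stack, blocks if the clause is false, and otherwise pushes them back. Then undo the moves by the inverse gates. For fixed $d$, $B$ and $k$, only finitely many gates are needed.

\subsection{The critical value}

\begin{theorem}\label{thm:value}
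Fix $d\ge3$.
\begin{itemize}
\item[(i)] Given a standard potential $V$, a rational $a$ and an integer $b$ in unary, it is PSPACE-complete to distinguish $\alpha(H_V)\ge a$ from $\alpha(H_V)\le a-2^{-b}$.
\item[(ii)] Under SETH, if $\gamma<(d-2)/2$, no bounded-error algorithm computes $\alpha(H_V)$ within $\eps$ for all standard potentials in expected time $\size(V)^{O(1)}\eps^{-\gamma}$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: polynomial space suffices.} Apply Proposition~\ref{prop:CM} to \eqref{eq:scale} with $\lambda=1/D$, with $\tau$ a small multiple of $2^{-b}D^{-2}$, and with $h=\tau^2$. Vertices, bounded velocities and sufficiently accurate costs have polynomially many digits. A nondeterministic machine can guess a cycle of length at most $h^{-d}$ edge by edge and test its mean cost. It stores only two vertices, the length and the total cost. Savitch's theorem concludes this step.

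\emph{Step 2: a periodic formula.} We use periodic satisfiability, which goes back to Orlin \cite{Orlin}. Consider a deterministic polynomial space machine on a given input. It halts in fewer than $2^S$ steps, with $S$ polynomial, and we let halting configurations be their own successors. Let a block $y\in\{0,1\}^m$ contain a configuration, an $S$-bit counter and auxiliary bits. Impose the following relation on blocks $y,y'$.
\begin{itemize}
\item If the counter of $y$ is less than $2^S-1$, then $y'$ holds the next configuration and the next value of the counter.
\item Otherwise the configuration of $y$ is accepting, and $y'$ holds the initial configuration with counter $0$.
\end{itemize}
A circuit of polynomial size checks this relation. Using the auxiliary bits of $y$ for the values of its gates, we express it by a $3$-CNF formula $\Phi(y,y')$, with $m$ polynomial. There is an infinite sequence $y_0,y_1,\dots$ satisfying all the formulas $\Phi(y_i,y_{i+1})$ exactly when the machine accepts. A valid sequence of $2^m+1$ blocks contains a repetition, and so yields an infinite one.

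Take $B=2$, and read stack $1$, the only data stack, as $y_0y_1\cdots$. One round tests all clauses of $\Phi$ on the top $2m$ digits, and then moves $m$ digits to stack $n$, where they are never touched again. The depth is at most $2m$. If the machine accepts, the program runs forever. If it rejects, the program does not survive $R=2^m$ rounds. Both $N$ and $\log(1/\eps_0)$ are polynomial, so Corollary~\ref{cor:gap} completes the proof of (i).

\emph{Step 3: the exponent.} Suppose that such an algorithm exists, with $\gamma>0$. Choose an integer $\beta$ so large that
\[
\gamma':=\frac{2\gamma}{d-2}\Bigl(1+\frac2\beta\Bigr)<1,
\]
and take $B=2^\beta$, so that $Q=2^{\beta+2}$. Consider a $k$-CNF formula in $m$ variables, without repeated clauses. Store $\beta$ variables in each of the top
\[
M:=\max\Bigl\{k,\Bigl\lceil\frac{m}{\beta(d-2)}\Bigr\rceil\Bigr\}
\]
digits of the $d-2$ data stacks. One round tests all clauses and restores the stacks. The depth is at most $M$, and $N=m^{O(1)}$ for fixed $k$. The program runs forever if the formula is satisfiable, and otherwise does not survive one round.

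Apply Corollary~\ref{cor:gap} with $R=1$, and compute $\alpha(H_V)$ within $\eps_0/4$. This decides satisfiability in expected time
\[
m^{O(1)}Q^{2M\gamma}=m^{O(1)}2^{\gamma'm}.
\]
Repetition and truncation give a bounded-error algorithm with this worst-case time. Since $\gamma'<1$ does not depend on $k$, this contradicts SETH.
\end{proof}

\begin{remark}
For any $k$, a choice of $\lambda$ in \eqref{eq:scale} with $1/\lambda$ polynomial in $D$ places a standard instance in the family $\frac12|p+P|^2+V$ with $|P|\le1$ and $\|V\|_{C^k}\le1$. Under SETH, no algorithm for this family has cost $O(\eps^{-\gamma})$ with $\gamma<(d-2)/2$. In particular, a method with cost $h^{-d-o(1)}$ and error $O(h^r)$ on this family has
\[
r\le\frac{2d}{d-2},
\]
however large $k$ is. The gap in \eqref{eq:main} corresponds to the one stack used as a work space. We do not know whether either bound is sharp, and we have no hardness result for $d=2$.
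\end{remark}

\subsection{The minimizing sets}

The previous theorem concerns high accuracy. For the minimizing sets, a fixed resolution is already hard.

\begin{theorem}\label{thm:sets}
Fix $d\ge3$. It is PSPACE-hard to distinguish the standard potentials for which
\[
\mathcal N_L\subset\{x\in\T^d:|x_1|\le\tfrac18\}
\quad\text{from those for which}\quad
\mathcal N_L\subset\{x\in\T^d:|x_1-\tfrac12|\le\tfrac18\}.
\]
Consequently, it is PSPACE-hard to find a point within distance $1/10$ of the projected Mather, Aubry or Ma\~n\'e set of $H_V$.
\end{theorem}

\begin{proof}
\emph{Step 1: a competing tube.} Take the program from Step~2 of the previous proof. Let $x^*=(N/2,0,\dots,0)$, and consider the tubes
\[
\Omega_0=\{|x|_\infty\le4\},\qquad \Omega_1=\{|x-x^*|_\infty\le4\}
\]
in $\T^d_N$. Inside $\Omega_1$, replace $W=W_0$ by
\[
\frac{\eps_0}4+\Bigl(1-\frac{\eps_0}{4W_0}\Bigr)W_*(x-x^*).
\]
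Let $\ell^\sharp$ and $\widetilde V^\sharp$ be the resulting functions. By Lemma~\ref{lem:fourier}, we can compute in polynomial time a standard $V$ with $|V(z/N)-\widetilde V^\sharp(z)|\le\eps_0/16$. Let $L$ be the Lagrangian of $H_V(z/N,p)$. By \eqref{eq:mane},
\[
\hat\ell:=L+\alpha-\nabla\psi\cdot v
\qquad\text{satisfies}\qquad
|\hat\ell-\ell^\sharp+a_*|\le\frac{\eps_0}{16},\qquad a_*:=\tfrac12-\alpha .
\]
Since $\ell^\sharp\ge0$, we have $a_*\ge-\eps_0/16$. The axis of $\Omega_1$ gives $a_*\le\eps_0/4+\eps_0/16$. If the machine accepts, Proposition~\ref{prop:gap}(i) gives $a_*\le\eps_0/16$.

\emph{Step 2: the cost of avoiding the better tube.} Put $\Omega=\Omega_0$ if the machine accepts, and $\Omega=\Omega_1$ otherwise. Every curve of duration $t$ that avoids the interior of $\Omega$ satisfies
\begin{equation}\label{eq:outside}
\int\ell^\sharp\ge\frac{\eps_0}4(t-T),\qquad \int\hat\ell\ge\frac12\int\ell^\sharp-1 .
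\end{equation}
Indeed, in the accepting case $\ell^\sharp\ge\eps_0/4$ along the curve, and $\hat\ell\ge\ell^\sharp-\eps_0/8$. In the rejecting case $\ell^\sharp=\ell$ along the curve, so $\int\ell^\sharp\ge\eps_0(t-T)$ by Proposition~\ref{prop:gap}(ii). Moreover $\hat\ell\ge\ell^\sharp-\eps_0/2$ and $\eps_0T\le1$.

Along a calibrated curve, $\int\hat\ell$ is an increment of the bounded function $u-\psi$. By \eqref{eq:outside}, the curve visits $\Omega$ at arbitrarily large positive and negative times.

\emph{Step 3: no long excursions.} Suppose that a calibrated curve reaches distance $N/8$ from the axis of $\Omega$, in the maximum norm. It then contains an excursion outside $\Omega$, with endpoints on $\partial\Omega$, that twice crosses the shell of distances between $4$ and $N/8$. In this shell $\ell^\sharp\ge\frac12|\dot x|^2+W_0\ge\sqrt{2W_0}\,|\dot x|$. By \eqref{eq:outside}, the excursion has
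\[
\int\hat\ell\ge\sqrt{2W_0}\,(N/8-4)-1\ge N/200-2 .
\]
Its endpoints can also be joined by moving along $\partial\Omega$ with velocity $e_d$ for a time less than $N$, and then across $\Omega$ in unit time. Since $\hat\ell\le\ell^\sharp+\eps_0/8$, this curve has
\[
\int\hat\ell\le2W_0N+C_d=N/500+C_d .
\]
For large $N$ this contradicts calibration. Hence the projected Ma\~n\'e set lies within $N/8$ of the axis of $\Omega$, and rescaling to $\T^d$ proves the theorem.
\end{proof}

\section{Convergence of Mather Sets for Almost Every Potential}

We return to $d\ge2$ and to the unit torus. Fix an integer $s>d+2$, and let $(\mathbf e_j)$ be the real orthonormal Fourier basis, with frequencies $k_j$. For independent standard Gaussian variables $\xi_j$ and $0<\sigma\le1$, set
\[
G:=\sum_j(1+|k_j|)^{-s}\xi_j\mathbf e_j,\qquad U:=\sigma G,\qquad q:=d+s+1 .
\]
Almost surely $G\in C^{s-d-1}\subset C^2$. Write $\|\varphi\|_s^2:=\sum_j(1+|k_j|)^{2s}(\varphi,\mathbf e_j)_{L^2}^2$. In this section, $L$, $\alpha$ and the minimizing sets refer to the perturbed Hamiltonian $H+U$. A closed measure $\nu$ is \emph{$\eps$-minimizing} if $\int(L+\alpha)\,d\nu\le\eps$.

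For a smooth nonzero $\varphi:\T^d\to[0,1]$, let $g_\varphi(t):=\alpha(H+U+t\varphi)$. By \eqref{eq:closed}, $g_\varphi$ is convex with slopes in $[0,1]$, and every $\eps$-minimizing $\nu$ satisfies
\begin{equation}\label{eq:support}
g_\varphi(t)\ge g_\varphi(0)-\eps+t\int\varphi\,d\nu\qquad\text{for all }t\in\R .
\end{equation}

\begin{lemma}\label{lem:line}
For all $t,\eps>0$,
\begin{align*}
\mathbb E\bigl[g_\varphi(t)+g_\varphi(-t)-2g_\varphi(0)\bigr]&\le t^2\|\varphi\|_s/\sigma,\\
\mathbb P\bigl(g_\varphi(0)\le\inf g_\varphi+\eps<g_\varphi(t)\bigr)&\le t\|\varphi\|_s/\sigma .
\end{align*}
\end{lemma}

\begin{proof}
Orthogonal decomposition of $(\xi_j)$ gives $U=U^\perp+Z\varphi$, where $Z$ is Gaussian, independent of $U^\perp$, with standard deviation $\sigma/\|\varphi\|_s$. Its density is at most $\|\varphi\|_s/\sigma$. Given $U^\perp$, we have $g_\varphi(t)=g(Z+t)$ for a fixed convex function $g$ with slopes in $[0,1]$. The integral of $g(z+t)+g(z-t)-2g(z)$ over $z\in\R$ is at most $t^2$. Since $g$ is nondecreasing, the set $\{z:g(z)\le\inf g+\eps<g(z+t)\}$ has diameter at most $t$. Both estimates follow.
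\end{proof}

\begin{proposition}\label{prop:random}
Let $H$ belong to a $C^2$-bounded family on $\T^d$, and let $A>0$. There is $C$ such that, for $0<\sigma\le1$, $0<r\le1/2$ and $0<\tau\le1/C$, the following holds outside an event of probability at most
\[
C\sigma^{-1}\tau^{1/(4q)}r^{-q}.
\]
If $\|U\|_{C^2}\le A$, then $\mathcal N_L$ is within Hausdorff distance $r$ of $\mathcal M_L$. So is the vertex set of every optimal cycle with time step $\tau'\le\tau$ and mesh $h\le(\tau')^2$. The cycle may also be computed with any $U'$ in place of $U$, provided that $\|U'\|_{C^2}\le A$ and $\|U'-U\|_\infty\le\tau$.
\end{proposition}

\begin{proof}
\emph{Step 1: almost calibrated curves.} Let $\gamma:\R\to\T^d$ be either a calibrated curve or the periodic piecewise affine interpolation of one of the optimal cycles. By Proposition~\ref{prop:CM}, there is $C_1\ge1$ such that $|\dot\gamma|\le C_1$ and
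\begin{equation}\label{eq:almost}
\int_a^b(L+\alpha)\,dt\le C_1d_{\T^d}(\gamma(a),\gamma(b))+C_1\tau(1+b-a)\qquad\text{for all }a<b .
\end{equation}
Here interpolation, the error in the critical value and the change from $U'$ to $U$ each cost $O(\tau)$ per unit time. Incomplete steps at the two ends cost $O(\tau)$. In particular, the closed measure carried by an interpolated cycle is $C_1\tau$-minimizing.

\emph{Step 2: the past comes close to the future.} Put $T=\tau^{-1/2}\ge3$ and $\rho=\tau^{1/(4q)}$. Close each of the arcs $\gamma|_{[1,T+1]}$ and $\gamma|_{[-T-1,-1]}$ by a shortest segment run in unit time. By \eqref{eq:almost}, the resulting closed measures $\nu^+$ and $\nu^-$ are $\eps$-minimizing with $\eps=C/T$. Taking $t=\pm\sqrt\eps$ in \eqref{eq:support} gives
\[
\Bigl|\int\varphi\,d(\nu^+-\nu^-)\Bigr|\le Y_\varphi:=\frac{g_\varphi(\sqrt\eps)+g_\varphi(-\sqrt\eps)-2g_\varphi(0)+2\eps}{\sqrt\eps}.
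\]
The variable $Y_\varphi$ does not depend on $\gamma$. Take a partition of unity by $O(\rho^{-d})$ functions $\varphi$, with supports of diameter at most $\rho$ and $\|\varphi\|_s\le C\rho^{-s}$. Lemma~\ref{lem:line} and Markov's inequality give
\[
\mathbb P\Bigl(\sum_\varphi Y_\varphi\ge1\Bigr)\le C\sigma^{-1}\tau^{1/4}\rho^{-d-s}=C\sigma^{-1}\rho .
\]
We exclude this event. The support of some $\varphi$ then meets both arcs, since otherwise
\[
\sum_\varphi\Bigl|\int\varphi\,d(\nu^+-\nu^-)\Bigr|\ge\frac{2T-2}{T+1}\ge1 .
\]
So there are $a\in[-T-1,-1]$ and $b\in[1,T+1]$ with $d_{\T^d}(\gamma(a),\gamma(b))\le\rho$. Close $\gamma|_{[a,b]}$ by a shortest segment run at unit speed. Since $\tau T\le\rho$, \eqref{eq:almost} shows that
\begin{equation}\label{eq:loop}
\begin{gathered}
\gamma|_{[-1,1]}\text{ is part of a loop of duration at most }3T\\
\text{and critical action at most }\zeta:=C_2\rho .
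\end{gathered}
\end{equation}
We take $C_2>3C_1$, so that $\zeta/(3T)>C_1\tau$.

\emph{Step 3: almost minimizing measures come close to such a loop.} Let $r'=r/5$, and cover $\T^d$ by $O(r^{-d})$ balls of radius $r'$. For each ball choose $\varphi:\T^d\to[0,1]$ equal to $1$ on the doubled ball and to $0$ outside the tripled ball, with $\|\varphi\|_s\le Cr^{-s}$. Put $t=2C_1\zeta/r'$, and exclude the events
\begin{equation}\label{eq:bad}
g_\varphi(0)\le\inf g_\varphi+C_1\tau<g_\varphi(t).
\end{equation}
By Lemma~\ref{lem:line}, their total probability is at most $C\sigma^{-1}\rho\,r^{-q}$.

Consider a ball containing $\gamma(0)$. The loop in \eqref{eq:loop} spends time at least $r'/C_1$ in the doubled ball. Testing \eqref{eq:closed} with this loop gives
\[
g_\varphi(t)\ge g_\varphi(0)+\frac{\zeta}{3T}>\inf g_\varphi+C_1\tau .
\]
If a $C_1\tau$-minimizing measure $\nu$ had $\int\varphi\,d\nu=0$, then \eqref{eq:support} would give $g_\varphi(0)\le\inf g_\varphi+C_1\tau$, and \eqref{eq:bad} would hold. Hence $\gamma(0)$ is within $4r'$ of the projected support of \emph{every} $C_1\tau$-minimizing closed measure.

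\emph{Step 4: conclusion.} The origin of time on $\gamma$ was arbitrary. Taking a Mather measure in Step~3, we find that $\mathcal N_L$ and the interpolated cycles lie within $4r'$ of $\mathcal M_L$. Taking $\gamma$ in the Mather set and the measure of a cycle, we find that $\mathcal M_L$ lies within $4r'+C_1\tau$ of the vertices of that cycle. We may assume $C_1\tau\le r'$, since otherwise the probability bound exceeds one for large $C$. As $\mathcal M_L\subset\mathcal N_L$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:rate}
Let $H$ be any Tonelli Hamiltonian on $\T^d$, let $0<\sigma\le1$, and let $0<\vartheta<1/(4q^2)$. Almost surely, the Hamiltonian $H+\sigma G$ satisfies $\widetilde{\mathcal N}_L=\widetilde{\mathcal M}_L$, and there is a random constant $C$ such that
\[
d_{\mathcal H}\bigl(\widetilde{\mathcal M}_{h,\tau},\widetilde{\mathcal M}_L\bigr)\le C\tau^\vartheta
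\qquad\text{whenever }\tau\le1/C\text{ and }h\le\tau^2 .
\]
The same estimate holds with any single optimal cycle in place of $\widetilde{\mathcal M}_{h,\tau}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:random} with $\tau=2^{-j}$, $r=\tau^\vartheta$ and each integer $A$. The probabilities are summable in $j$, and each good event covers all smaller time steps. By the Borel--Cantelli lemma, the assertions hold almost surely for the projected sets. Moreover, \eqref{eq:loop} holds for all small $\tau$, with $\zeta\le C\tau^{1/(4q)}$.

It remains to compare velocities. By Bernard's theorem \cite{Bernard}, there is $w\in C^{1,1}(\T^d)$ with $H(x,Dw)+U\le\alpha$. The field $b(x):=D_pH(x,Dw(x))$ is Lipschitz, and convexity gives
\[
L(x,v)+\alpha-Dw(x)\cdot v\ge c\,|v-b(x)|^2\qquad\text{for }|v|\le C_1 .
\]
Let $(x_0,v_0)$ be an edge of an optimal cycle or a point of $\widetilde{\mathcal N}_L$, and let $\gamma$ be the corresponding curve. Integrating over the loop in \eqref{eq:loop}, we get $\int_0^1|\dot\gamma-b(\gamma)|^2\,dt\le C\zeta$. Proposition~\ref{prop:CM}, or the Euler--Lagrange equation, gives $|\dot\gamma(t)-v_0|\le Ct$ for almost every $t>0$. Hence
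\[
|\dot\gamma(t)-b(\gamma(t))|\ge|v_0-b(x_0)|-Ct,
\]
and therefore $|v_0-b(x_0)|\le C\zeta^{1/3}\le C\tau^\vartheta$.

Letting $\tau\to0$ shows that $\widetilde{\mathcal N}_L$ lies on the graph of $b$. Since $\mathcal N_L=\mathcal M_L$, we obtain $\widetilde{\mathcal N}_L=\widetilde{\mathcal M}_L$. The optimal cycles lie within $C\tau^\vartheta$ of the same Lipschitz graph, so the estimate for the projections lifts to phase space.
\end{proof}

The constants in Proposition~\ref{prop:random} are uniform, which gives the following counterpart of Theorem~\ref{thm:sets}.

\begin{corollary}\label{cor:smoothed}
There is an algorithm with the following property. Given a standard potential $V$, numbers $\sigma,r\in(0,1/2]$ and access to the values of $G$, it runs in time polynomial in $\size(V)$, $1/\sigma$ and $1/r$. With probability at least $0.99$, it returns a finite set within Hausdorff distance $r$ of the projected Mather set of $H_V+\sigma G$.
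\end{corollary}

\begin{proof}
Rescale as in \eqref{eq:scale} with $\lambda=1/D$. The unperturbed Hamiltonians then form a $C^2$-bounded family, and $\sigma$ becomes $\sigma/D^2$. Round the grid values of the total potential to dyadic numbers, with error at most $h^2$. This amounts to adding a function with supremum norm at most $h^2$ and $C^2$ norm at most a constant $C_d$.

Choose $A$ with $\mathbb P(\|G\|_{C^2}+C_d>A)\le1/200$. Choose a power of two $\tau$, with $1/\tau$ polynomial in $D$, $1/\sigma$ and $1/r$, so that the probability in Proposition~\ref{prop:random} is at most $1/200$. Take $h=\tau^2$. By Proposition~\ref{prop:CM}, only edges with bounded velocity are needed, so the graph has polynomial size. Karp's algorithm \cite{Karp} finds an optimal cycle in polynomial time, and we return its vertices.
\end{proof}

\appendix
\section{Two technical lemmas}\label{app}

Admissible functions are the Gevrey functions of order two that are computable in polynomial time; see \cite{KMRZ} for the complexity theory of such classes. They are stable under sums, products, composition, division by a nonvanishing function, and differentiation. For derivatives, computability follows by using difference quotients. The class contains $e^{-1/s}\mathbf 1_{s>0}$, and hence cutoff functions adapted to any two nested rational boxes. The derivative of an admissible increasing step function can serve as $\kappa$.

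The flow $\theta_r(s)$ is admissible too. By Komatsu's theorem \cite{Komatsu}, the flow of a Gevrey vector field is Gevrey of the same order, jointly in time and in the initial point. To compute it within $2^{-b}$ for bounded $r$, use Taylor's method of order $b$ with step $c/b$. There are $O(b)$ steps, and the remainder at each step is at most $C^{b+1}b!\,(c/b)^b\le C4^{-b}$ for small $c$. Errors are amplified only by a bounded factor. The Taylor coefficients come, by power series arithmetic, from the first $b$ derivatives of $\kappa$. Divided differences give these to polynomially many digits in polynomial time.

\begin{lemma}\label{lem:boxes}
Let $n\ge2$. Let $(P_i)$ and $(P_i')$ be two finite families of disjoint closed rational boxes in $[-1,2]^n$, with nonempty interiors. Let $F$ map each $P_i$ onto $P_i'$ by an affine map with positive diagonal linear part. Then $F$ is the restriction of a finite composition of time-one maps of fields $\nabla f$, with $f$ admissible and supported in $(-3,3)^n$.
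\end{lemma}

\begin{proof}
First plan the motion of the centers. Move them one at a time to distinct auxiliary rational points, different from all initial and final centers, and then one at a time to the final centers. Since $n\ge2$, each move can follow a rational polygonal path in $(-3,3)^n$, with sides parallel to the axes, that avoids the current positions of the other centers. Choose a rational $\lambda>0$, smaller than all sides of the boxes, such that cubes of side $\lambda$ following this plan remain disjoint and inside $(-3,3)^n$.

Suppose that $P_i$ has center $c$ and sides $a_l$. Multiply
\[
-\tfrac12\sum_l\log(a_l/\lambda)\,(x_l-c_l)^2
\]
by a cutoff equal to $1$ near $P_i$ and to $0$ near the other boxes. The time-one map of the gradient shrinks $P_i$ affinely onto a cube of side $\lambda$, and fixes the other boxes. A translation of a cube by $v$, along one side of a path, is produced by $v\cdot x$ times a cutoff equal to $1$ near the swept box and to $0$ near the other cubes. Finally, expand the cubes onto the boxes $P_i'$ by reversing the shrinking construction. The composition maps $P_i$ onto $P_i'$ affinely, with positive diagonal linear part, and so equals $F$ there.
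\end{proof}

\begin{lemma}\label{lem:fourier}
Let $\widetilde V$ be the potential of a program, or the potential $\widetilde V^\sharp$ from the proof of Theorem~\ref{thm:sets}. For $b\ge4$, a standard potential $V$ with $|V(z/N)-\widetilde V(z)|\le2^{-b}$ can be computed in time polynomial in $N$, $b$ and $\log(1/\eps_0)$.
\end{lemma}

\begin{proof}
There are finitely many types of slab, each described by admissible functions, and $\eps_0$ enters only as a bounded rational coefficient. Hence $F(x):=\widetilde V(Nx)$ can be evaluated in polynomial time, and
\[
|\partial^\beta F|\le C(CN)^{|\beta|}(\beta!)^2 .
\]
Integrate by parts $\lfloor c\sqrt{|k|_\infty/N}\rfloor$ times in a variable for which $|k_l|$ is largest. This gives
\[
|\widehat F(k)|\le C\exp\bigl(-c'\sqrt{|k|_\infty/N}\bigr).
\]
The trigonometric interpolant of $F$ on the uniform grid with $(2D+1)^d$ points differs from $F$ by at most $2\sum_{|k|_\infty>D}|\widehat F(k)|$. This is at most $2^{-b-1}$ for some $D=O(N(b+\log N)^2)$. Compute the coefficients by the discrete Fourier transform, and round them to rationals with total error at most $2^{-b-1}$. Since $\|F\|_\infty\le1/16$, the result is a standard potential.
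\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bernard} P.~Bernard, Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{40} (2007), 445--452.

\bibitem{BNW} A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen, Negative-weight single-source shortest paths in near-linear time, \emph{Proc. 63rd IEEE FOCS} (2022), 600--611.

\bibitem{BFZ} A.~Bouillard, E.~Faou, and M.~Zavidovique, Fast weak--KAM integrators for separable Hamiltonian systems, \emph{Math. Comp.} \textbf{85} (2016), 85--117.

\bibitem{BSR} M.~Braverman, J.~Schneider, and C.~Rojas, Space-bounded Church--Turing thesis and computational tractability of closed systems, \emph{Phys. Rev. Lett.} \textbf{115} (2015), 098701.

\bibitem{CCG} F.~Camilli, I.~Capuzzo-Dolcetta, and D.~Gomes, Error estimates for the approximation of the effective Hamiltonian, \emph{Appl. Math. Optim.} \textbf{57} (2008), 30--57.

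\bibitem{CM} F.~Camilli and C.~Mendico, A fully discrete variational approximation of Mather measures and sets, arXiv:2609.15281, 2026.

\bibitem{CMsemi} F.~Camilli and C.~Mendico, Semi-discrete approximation of Ma\~n\'e, Aubry and Mather sets, arXiv:2604.24148, 2026.

\bibitem{CR} J.~Canny and J.~Reif, New lower bound techniques for robot motion planning problems, \emph{Proc. 28th IEEE FOCS} (1987), 49--60.

\bibitem{CP} G.~Contreras and G.~P.~Paternain, Connecting orbits between static classes for generic Lagrangian systems, \emph{Topology} \textbf{41} (2002), 645--666.

\bibitem{DST} J.~Du, X.~Su, and P.~Thieullen, $C^2$-generic periodicity and hyperbolicity of Aubry sets, arXiv:2612.20702, 2026.

\bibitem{EG} L.~C.~Evans and D.~Gomes, Effective Hamiltonians and averaging for Hamiltonian dynamics I, \emph{Arch. Ration. Mech. Anal.} \textbf{157} (2001), 1--33.

\bibitem{Fathi} A.~Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, lecture notes, 2008.

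\bibitem{GH} L.~Gayral and M.~Hoyrup, Computable ergodic optimisation, arXiv:2607.11404, 2026.

\bibitem{GO} D.~Gomes and A.~M.~Oberman, Computing the effective Hamiltonian using a variational approach, \emph{SIAM J. Control Optim.} \textbf{43} (2004), 792--812.

\bibitem{IP} R.~Impagliazzo and R.~Paturi, On the complexity of $k$-SAT, \emph{J. Comput. System Sci.} \textbf{62} (2001), 367--375.

\bibitem{Karp} R.~M.~Karp, A characterization of the minimum cycle mean in a digraph, \emph{Discrete Math.} \textbf{23} (1978), 309--311.

\bibitem{KMRZ} A.~Kawamura, N.~Th.~M\"uller, C.~R\"osnick, and M.~Ziegler, Parameterized uniform complexity in numerics: from smooth to analytic, from NP-hard to polytime, arXiv:1211.4974, 2012.

\bibitem{Komatsu} H.~Komatsu, Ultradifferentiability of solutions of ordinary differential equations, \emph{Proc. Japan Acad. Ser. A} \textbf{56} (1980), 137--142.

\bibitem{Mane92} R.~Ma\~n\'e, On the minimizing measures of Lagrangian dynamical systems, \emph{Nonlinearity} \textbf{5} (1992), 623--638.

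\bibitem{Mane96} R.~Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, \emph{Nonlinearity} \textbf{9} (1996), 273--310.

\bibitem{Mather} J.~N.~Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \emph{Math. Z.} \textbf{207} (1991), 169--207.

\bibitem{Moore} C.~Moore, Generalized shifts: unpredictability and undecidability in dynamical systems, \emph{Nonlinearity} \textbf{4} (1991), 199--230.

\bibitem{Morris} I.~D.~Morris, Prevalent uniqueness in ergodic optimisation, \emph{Proc. Amer. Math. Soc.} \textbf{149} (2021), 1631--1639.

\bibitem{Orlin} J.~B.~Orlin, The complexity of dynamic languages and dynamic optimization problems, \emph{Proc. 13th ACM STOC} (1981), 218--227.

\bibitem{Rorro} M.~Rorro, An approximation scheme for the effective Hamiltonian and applications, \emph{Appl. Numer. Math.} \textbf{56} (2006), 1238--1254.

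\bibitem{Schmitzer} B.~Schmitzer, A sparse multiscale algorithm for dense optimal transport, \emph{J. Math. Imaging Vision} \textbf{56} (2016), 238--259.

\bibitem{Sorrentino} A.~Sorrentino, \emph{Action-Minimizing Methods in Hamiltonian Dynamics}, Princeton University Press, 2015.

\bibitem{ST} D.~A.~Spielman and S.-H.~Teng, Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time, \emph{J. ACM} \textbf{51} (2004), 385--463.

\bibitem{Tao} T.~Tao, On the universality of potential well dynamics, \emph{Dyn. Partial Differ. Equ.} \textbf{14} (2017), 219--238.

\bibitem{TY} H.~V.~Tran and Y.~Yu, $L^\infty$ variational approximation of the Aubry set, arXiv:2609.01557, 2026.

\end{thebibliography}
\end{document}
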